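\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\tL}{\widetilde\Lambda}
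\newcommand{\tW}{\widetilde W}

\title{Continuous cluster categories of hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Todorov obtained continuous cluster categories from rotations of the circle of prime order. We replace the rotation by any finitely generated Fuchsian group of the second kind. The indecomposable objects of the resulting triangulated category are geodesics equipped with a representation of their stabilizer. Every object of a cluster has a unique mutation, given by approximation triangles. The exchange matrices obey the Fomin--Zelevinsky rule if and only if the quotient orbifold has no cone point of even order greater than $2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper extends the work of Igusa and Todorov \cite{ITD} on group actions on the continuous cluster category of \cite{IT09,IT10}. The indecomposable objects of that category are the geodesics of the hyperbolic plane $\HH$. In \cite{ITD} a group of prime order acts on it by rotation. The authors find the indecomposable equivariant objects and prove that each object of a discrete lamination has a unique mutation, given by approximation triangles. The group of order $2$ gives type $D$. Infinite groups are postponed there to later work.

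We take $G$ to be a Fuchsian group whose domain of discontinuity $\Omega\subseteq S^1$ is nonempty. The orbifold $\HH/G$ may have any genus, several boundary circles, cusps, and cone points of any order. We work over a discrete valuation ring with residue field $K$. The only condition on it is that $\operatorname{char}K\ne2$ when $G$ contains an involution. Let $\cC^G$ be the triangulated category generated by the $G$-orbits of geodesics with ends in $\Omega$. We prove the following.

\begin{enumerate}
\item \emph{$\cC^G$ is Hom-finite and Krull--Schmidt. Its indecomposable objects are classified by the $G$-orbits of pairs $(\g,W)$. Here $\g$ is a geodesic with ends in $\Omega$ or the axis of a hyperbolic element of $G$, and $W$ is an indecomposable finite dimensional representation of the stabilizer of $\g$} (Theorem \ref{KS}).
\item \emph{Every object of every cluster has exactly one mutation, given by two approximation triangles} (Theorem \ref{mut}). \emph{Clusters exist when $G$ is finitely generated} (Proposition \ref{exist}).
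\item \emph{For finitely generated $G$, all mutations obey the Fomin--Zelevinsky rule if and only if $\HH/G$ has no cone point of even order greater than $2$} (Theorem \ref{FZ}).
\end{enumerate}

The cases $G=\ZZ/2$ and $G=\ZZ/p$ give back the mutation theorems of \cite{ITD}. Two things happen in general that do not happen there. Clusters can contain objects which are not summands of the orbit of any geodesic with ends in $\Omega$; these are tagged arcs joining two cone points. Also, cone points of order $4,6,8,\dots$ carry tagged arcs, but with a different compatibility rule from the usual one. This causes the exception in (3), which already occurs for $G=\ZZ/4$.

The class of groups cannot be enlarged within the Hom-finite setting. The appendix shows that if a group of orientation preserving homeomorphisms gives a Hom-finite category on an open dense subset of the circle, then it is conjugate to a group as above and the subset lies in $\Omega$. We do not treat involutions in characteristic $2$, and we do not prove that clusters exist for infinitely generated groups.

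The closest earlier work concerns finitely many marked points, a case which our proofs also cover. The combinatorics is due to \cite{FST,FSTu}. Cluster categories of marked surfaces were described by Br\"ustle--Zhang \cite{BZ}, and with punctures by Qiu--Zhou \cite{QZ} and Amiot--Plamondon \cite{AP}. Christ \cite{C1,C2} approached them through $1$-periodic topological Fukaya categories. Our definition of compatibility is modelled on his exact structure. Fukaya categories with cone points of order $2$ appear in \cite{BSW}, and module categories for cone points of order $3$ in \cite{LM}. For infinite versions of type $D$ see \cite{MRZ}, and for $2$-cycles in finite orbit categories see \cite{BO}. As far as we know, neither arbitrary cone orders nor a continuous boundary for general surfaces has been treated in this way. Decomposing an object on a cover and then restoring the group action is a strategy also used in \cite{PS}. The formal arguments in Sections \ref{ss:mut} and \ref{ss:mat} adapt known arguments for $2$-Calabi--Yau categories \cite{BIRS,BMV,DK,ZZ}.

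\section{Construction of the category}

Let $R$ be a discrete valuation ring with uniformizer $t$ and residue field $K$. We write $\dim$ for the length of an $R$-module, and \emph{Hom-finite} refers to this length. We regard $S^1=\RR/2\pi\ZZ$ as the boundary of $\HH$. Let $\La\subseteq S^1$ have at least three points, and let $\tL\subseteq\RR$ be its preimage.

\subsection{Factorizations}

We recall the construction of \cite{IT09}. The $R$-category $\cP(\La)$ has an object $P_x$ for each $x\in\La$. Each morphism module is free on one \emph{basic morphism}, thought of as the counterclockwise path from one point to the other. A full turn is multiplication by $t$. A \emph{representation} is a contravariant $R$-linear functor from $\cP(\La)$ to $R$-modules, and we identify $P_x$ with the functor it represents.

A \emph{factorization} is a representation $V$ with an endomorphism $d$ such that $d^2=t$. Morphisms commute with $d$. With the sequences which split on $V$, factorizations form a Frobenius category; the argument of \cite[\S2.1]{IT09} uses no finiteness. Its stable category $\cK$ is obtained by killing the morphisms $ds+sd$, and $(V,d)[1]=(V,-d)$.

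For $x<y<x+2\pi$ in $\tL$ let $E(x,y)=(P_x\oplus P_y,d)$, where $d$ consists of the two basic morphisms between the summands. It depends only on the unordered pair of ends in $\La$. The matrix $\operatorname{diag}(1,-1)$ gives $E(x,y)[1]\cong E(x,y)$. We use two facts from \cite{IT09,IT10}.

\begin{enumerate}
\item[(F1)] $\cK(E(x,y),E(x',y'))=K$ if the ends can be named and lifted so that
\[x\le x'<y\le y'<x+2\pi,\]
and it is zero otherwise. The generator, also called \emph{basic}, is the sum of the basic maps $P_x\to P_{x'}$ and $P_y\to P_{y'}$. A composite of basic morphisms $E(x,y)\to E(x',y')\to E(x'',y'')$, with $x\le x'\le x''$ and $y\le y'\le y''$, is basic if $x''<y$ and $y''<x+2\pi$. Otherwise it is zero.
\item[(F2)] For $x<y<z<x+2\pi$ there is a distinguished triangle
\[E(x,y)\to E(x,z)\to E(y,z)\to E(x,y)[1]\]
whose first two maps are basic.
\end{enumerate}

\subsection{Action of $G$}

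Let $G$ be a group of orientation preserving homeomorphisms of $S^1$ leaving $\La$ invariant. It acts on $\cP(\La)$, permuting the basic morphisms. As in \cite{ITD}, an \emph{equivariant} factorization is a factorization $N$ with isomorphisms $gN\to N$ satisfying the cocycle condition. These again form a Frobenius category, with stable category $\cK^G$. For $H\le G$, restriction has the left adjoint $\Ind_H^GN=\bigoplus_{g\in G/H}gN$. Put $S=\Ind_1^G$. We omit restriction from the notation.

\begin{defn}
$\cC^G=\cC^G(\La)$ is the thick subcategory of $\cK^G$ generated by the objects $SE(a,b)$ with $a,b\in\La$.
\end{defn}

For $G=\ZZ/p$ and $\La=S^1$ this is the stable category studied in \cite{ITD}, since every object there is a summand of a sum of objects $SE(a,b)$.

Call $N$ \emph{acyclic} if $\cK(E(a,b),N)=0$ for all $a,b\in\La$. Let $\cD^G$ be the Verdier quotient of $\cK^G$ by the acyclic objects, and write $\cD$ for $\cD^1$.

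\begin{lem}\label{D}
\begin{enumerate}
\item $\cD^G$ has direct sums, and $\cD^G(SE(a,b),N)=\cK(E(a,b),N)$. The category $\cC^G$ is equivalent to the subcategory of compact objects of $\cD^G$, so it is idempotent complete. A morphism of $\cD^G$ is invertible if it is invertible in $\cD$.
\item Induction and restriction give an adjoint pair between $\cD^H$ and $\cD^G$.
\item Every short exact sequence of equivariant factorizations, split or not, gives a distinguished triangle in $\cD^G$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex computing $\cK(E(a,b),(V,d))$ has terms $V(a)\oplus V(b)$. It is exact in $V$ and commutes with sums and filtered colimits. This gives (3), and shows that $SE(a,b)$ is compact in $\cK^G$. Now (1) is the standard result on a set of compact objects \cite{N}: the localizing subcategory they generate is equivalent to the quotient by their right orthogonal, and its compact objects form the thick subcategory they generate. Both functors in (2) preserve acyclic objects.
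\end{proof}

\subsection{The category without the group action}

A \emph{cut} is a nonempty proper downward closed subset of $\tL$. Cuts are ordered by inclusion, and we identify $x\in\tL$ with $\{a\in\tL\mid a\le x\}$. Modulo $2\pi$ the cuts form a cyclically ordered $G$-set containing $\La$. A \emph{chord} is a pair $\g=\{\xi,\eta\}$ of distinct elements of this set, lifted so that $\xi<\eta<\xi+2\pi$.

Form $E(\xi,\eta)$ over the set of cuts and restrict it to $\La$. We call the result $E_\g$. Choose nondecreasing sequences $a_n,b_n$ in $\tL$, cofinal in $\xi$ and $\eta$, with $\xi<b_n$ and $\eta<a_n+2\pi$. Then $E_\g=\varinjlim E(a_n,b_n)$. By Lemma \ref{D}(3) this is also a homotopy colimit.

Call $N$ \emph{pointwise finite} if all the $K$-vector spaces $\cK(E(a,b),N)$ are finite dimensional. For such $N$ the $\varprojlim^1$ term in the Milnor sequence vanishes, so
\begin{equation}\label{lim}
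\cD(E_\g,N)=\varprojlim\cK(E(a_n,b_n),N).
\end{equation}
Taking $N=E_\de$ shows that (F1) holds in $\cD$ for all chords. If $N=\bigoplus E_{\de_i}$ is pointwise finite, \eqref{lim} gives $\cD(E_\g,N)=\prod\cD(E_\g,E_{\de_i})$. So morphisms between pointwise finite sums of chords are arbitrary matrices of multiples of basic morphisms.

\begin{prop}\label{barcode}
Every pointwise finite object of $\cD$ is isomorphic to a sum $\bigoplus_\g E_\g^{m_\g}$ with each $m_\g$ finite. An endomorphism of this sum is invertible if all its diagonal $m_\g\times m_\g$ blocks are.
\end{prop}

\begin{proof}
Fix $o\in\tL$. Let $\Phi N$ be the contravariant functor $x\mapsto\cK(E(o,x),N)$ on the totally ordered set $\tL\cap(o,o+2\pi)$. By (F2), $\Phi$ detects isomorphisms. By (F1), for $o\le\xi<\eta<o+2\pi$ the functor $\Phi E(\xi,\eta)$ is the interval module supported on $\{x\mid\xi<x\le\eta\}$. Every interval module has this form.

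A pointwise finite dimensional module over a totally ordered set is a direct sum of interval modules \cite[Theorem 1.2]{BCB}. So it suffices to show that
\[\cD(E_\g,N)\to\Hom(\Phi E_\g,\Phi N)\]
is onto. For $E(o,b)$ this is Yoneda's lemma. For $E(a,b)$ with $o<a<b<o+2\pi$ the target is the kernel of $\Phi N(b)\to\Phi N(a)$, and surjectivity follows from (F2). In general, by \eqref{lim}, the map is an inverse limit of such surjections between finite dimensional spaces, so it is onto.

A basic morphism $E(\xi,\eta)\to E(\xi',\eta')$ is nonzero on $\Phi(-)(x)$ only if $\xi\le\xi'$ and $\eta\le\eta'$. So an endomorphism acts on each $\Phi N(x)$ by a finite block triangular matrix. This proves the last statement.
\end{proof}

\subsection{The objects $S_W\g$}

From now until the appendix, $G$ is a Fuchsian group, $\La\subseteq\Omega$, and $\operatorname{char}K\ne2$ if $G$ has an involution. The group acts freely on $\Omega$ and properly discontinuously on $\HH\cup\Omega$. See \cite{Be} for the facts on Fuchsian groups that we use. Involutions are half-turns. We call their fixed points \emph{centers}, and write $\psi_z$ for the half-turn about $z$.

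Let $G_\g$ be the stabilizer of a chord $\g=\{\xi,\eta\}$. Let $\omega:G_\g\to\{\pm1\}$ record whether the ends are exchanged, and let $G_\g^+=\ker\omega$. Suppose $G_\g^+\ne1$. It fixes the points $\sup\xi$ and $\sup\eta$ of $S^1$. These are distinct, because two cuts with the same supremum differ by a point of $\La$, which has trivial stabilizer. So $G_\g^+$ is generated by a hyperbolic element. Thus $G_\g$ is always one of $1$, $\ZZ/2$, $\ZZ$, or the infinite dihedral group $D_\infty$.

\begin{defn}
A \emph{line} is a chord which either has both ends in $\La$ (an \emph{open line}) or has infinite stabilizer (a \emph{closed line}).
\end{defn}

We regard lines as geodesics. The closed lines are the axes of hyperbolic elements having points of $\La$ on both sides. The set $\La$ accumulates at each end of a closed line from both directions, and by discreteness no other line shares that end. So two lines cross as chords exactly when they cross as geodesics. For distinct lines, $G_\g\cap G_\de$ is trivial unless they cross at a center $z$, in which case it is $\{1,\psi_z\}$.

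Let $W$ be a finite dimensional $KG_\g$-module. It lifts to an $RG_\g$-module $\tW$ which is free over $R$: lift the matrix of a generator of $\ZZ$, or a diagonalizing basis for each generating involution. The group $G_\g$ acts on $E_\g$, and we put
\[S_W\g=\Ind_{G_\g}^G(E_\g\otimes_R\tW).\]
The proof of Theorem \ref{KS} will show that the choice of lift does not matter. We call the translates $\de$ of $\g$ the \emph{lines of} $S_W\g$. Each carries a $G_\de$-module $W_\de$. An element exchanging the ends of $\g$ changes the sign of $\operatorname{diag}(1,-1)$, so
\begin{equation}\label{shift}
(S_W\g)[1]\cong S_{W\otimes\omega}\g.
\end{equation}

\begin{lem}\label{seq}
For $N\in\cD^G$ and $H=G_\g$ there is an exact sequence
\[0\to\Ext^1_{KH}(W,\cD(E_\g,N[-1]))\to\cD^G(S_W\g,N)\to\Hom_{KH}(W,\cD(E_\g,N))\to0,\]
provided $N$ is pointwise finite.
\end{lem}

\begin{proof}
The group $H$ acts on a point or on the real line with finite stabilizers of order invertible in $R$. Tensoring the cellular chain complex with $\tW$ gives a resolution $0\to Q_1\to Q_0\to\tW\to0$ by finitely generated projective $RH$-modules. It splits over $R$, so tensoring with $E_\g$ gives a triangle in $\cD^H$. Since $E_\g\otimes RH\cong\Ind_1^HE_\g$, we have $\cD^H(E_\g\otimes Q_i,N)=\Hom_{RH}(Q_i,\cD(E_\g,N))$. By \eqref{lim}, $t$ kills $\cD(E_\g,N)$, and the $Q_i/tQ_i$ resolve $W$. Now apply $\cD^H(-,N)$ to the triangle and use adjunction.
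\end{proof}

\begin{lem}\label{compact}
If $\g$ is a line, then $S_W\g$ lies in $\cC^G$.
\end{lem}

\begin{proof}
The object $S_W\g$ is a summand of $\Ind_{G_\g^+}^G(E_\g\otimes\tW)$, since the index of $G_\g^+$ is invertible. For an open line this is a sum of copies of $SE_\g$.

Let $\g=\{\xi,\eta\}$ be closed. Let $h$ be the generator of $G_\g^+$ attracting to $\xi$, lifted to fix $\xi$ and $\eta$. Choose $a,b\in\tL$ with $\eta-2\pi<a<\xi<b<\eta$. Then $ha>a$ and $hb<b$. There is a $G_\g^+$-equivariant sequence
\[0\to\bigoplus_{n\in\ZZ}E(h^na,h^nb)\to\bigoplus_{n\in\ZZ}E(h^{n+1}a,h^nb)\to E_\g\to0,\]
whose first map is the difference of the two evident basic maps. It is exact, being the telescope for $P_\xi=\varinjlim P_{h^na}$ on the first summands and for $P_\eta=\varinjlim P_{h^{-n}b}$ on the second. After tensoring with $\tW$ and inducing to $G$, the first two terms become sums of copies of $SE(a,b)$ and $SE(ha,b)$.
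\end{proof}

\subsection{Krull--Schmidt Theorem}

\begin{thm}\label{KS}
The category $\cC^G$ is Hom-finite and Krull--Schmidt. Its indecomposable objects are the $S_W\g$ with $\g$ a line and $W$ an indecomposable finite dimensional $KG_\g$-module. Two of them are isomorphic if and only if the pairs $(\g,W)$ lie in the same $G$-orbit.
\end{thm}

\begin{proof}
Open lines have compact closure in $\HH\cup\Omega$. So only finitely many translates of one open line cross, or share an end with, another. Hence each $SE(a,b)$ is pointwise finite, and so is every object of $\cC^G$. By Lemma \ref{D}(1), $\cC^G$ is Hom-finite and idempotent complete, hence Krull--Schmidt.

Let $M\in\cC^G$, and write $M\cong\bigoplus E_\g^{m_\g}$ in $\cD$. Fix a chord $\g=\{\xi,\eta\}$ with $m_\g>0$, and put $H=G_\g$. Let $J\subset\cD(E_\g,M)$ consist of the morphisms which are not split monomorphisms. It is an $H$-submodule, and it is the product of the factors belonging to chords other than $\g$. The quotient $W_\g=\cD(E_\g,M)/J$ has dimension $m_\g$.

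\emph{Claim}: $\cD(E_\g,M)\to W_\g$ has an $H$-linear section.

This is clear if $H$ is finite. Otherwise let $h$ be the generator of $G_\g^+$ attracting to $\eta$. The chords $\{\xi',\eta'\}$ contributing to $J$ satisfy $\xi\le\xi'<\eta\le\eta'<\xi+2\pi$. Take $c,c'\in\tL$ with $\xi<c<\eta<c'<\xi+2\pi$. Let $J_c$ and $J'_{c'}$ consist of the morphisms which factor through the basic maps from $E_\g$ to $E(c,\eta)$ and to $E(\xi,c')$, respectively. By (F1), $J_c$ is the product of the factors with $\xi'\ge c$, and $J'_{c'}$ is the product of those with $\eta'\ge c'$.

A chord with $\xi'<c$ and $\eta'<c'$ receives a nonzero map from $E(c,c')$, so only finitely many of these occur. Each one other than $\g$ has $\xi'>\xi$ or $\eta'>\eta$. After lowering $c$ and $c'$ we therefore have $J=J_c+J'_{c'}$.

The definition by factorization gives $hJ_c=J_{hc}\subseteq J_c$. The points $h^nc$ are cofinal in $\eta$, so $J_c=\varprojlim J_c/h^nJ_c$. Hence every polynomial in $h$ with nonzero constant term acts bijectively on $J_c$. The same holds for polynomials in $h^{-1}$ acting on $J'_{c'}$. So $J$ is a divisible, hence injective, $K[h,h^{-1}]$-module. The index of $G^+_\g$ in $H$ is invertible, so $\Ext^1_{KH}(W_\g,J)=0$. This proves the Claim.

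By Lemma \ref{seq}, the section comes from a morphism $S_{W_\g}\g\to M$, for any choice of the lift $\tW_\g$. Its diagonal block at $\g$ is invertible, and by equivariance so are the blocks at all translates of $\g$. Sum over one chord from each orbit. Proposition \ref{barcode} and Lemma \ref{D}(1) give
\[M\cong\bigoplus S_{W_\g}\g.\]
The sum is finite, because $M$ is compact.

Suppose a chord $\g$ in this sum has finite stabilizer. Then $S_{W_\g}\g$ is a compact summand of some $(SE_\g)^r$, which is the homotopy colimit of the $SE(a_n,b_n)^r$. So it is a summand of one $SE(a_n,b_n)^r$. Restricting to $\cD$ shows that $\g$ is a translate of $\{a_n,b_n\}$. Thus only lines occur.

Finally, $M\mapsto W_\g$ is an additive functor. On $S_W\g$ it gives $W$ at $\g$, and zero at chords outside the orbit of $\g$. Together with Lemma \ref{compact}, this proves the remaining assertions.
\end{proof}

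\subsection{Morphisms}

Let $M=S_W\g$ and $N=S_{W'}\g'$, where we take $\g=\g'$ if the orbits agree. The group $G_\g$ permutes the factors of
\[\cD(E_\g,N)=\prod_{\de\in G\g'}\cD(E_\g,E_\de)\otimes W'_\de,\]
and it sends basic morphisms to basic morphisms. The stabilizer of a factor has order at most $2$ unless $\de=\g$ is closed. So Lemma \ref{seq}, Shapiro's lemma and \eqref{shift} give the following.

\begin{prop}\label{hom}
Restriction to $\cD$ maps $\cC^G(M,N)$ onto the space of $G$-invariant matrices
\[\bigoplus_{(\alpha,\de)}\Hom_{G_\alpha\cap G_\de}(W_\alpha,W'_\de).\]
The sum is over the $G$-orbits of pairs of a line $\alpha$ of $M$ and a line $\de$ of $N$ with $\cD(E_\alpha,E_\de)\ne0$. The kernel is $\Ext^1_{KG_\g}(W,W'\otimes\omega)$ if $\g=\g'$ is closed, and zero otherwise. \qed
\end{prop}

For $H=G_\g$ infinite, $H^1(H,X)\cong H_0(H,X\otimes\omega)$. This is immediate for $\ZZ$, and follows for $D_\infty$ by taking invariants under the quotient of order $2$. Hence
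\begin{equation}\label{PD}
\Ext^1_{KH}(W,W')\cong\Hom_{KH}(W',W\otimes\omega)^*.
\end{equation}

\section{Clusters of orbifold type}

In this section and the next we are in one of two cases. In the \emph{continuous case}, $\La=\Omega$. In the \emph{finite case}, $G$ is finitely generated and $\La/G$ is finite.

\subsection{Compatibility}

As in \cite{ITD}, vanishing of $\cC^G(M,N[1])$ is too strong a notion of compatibility. We discard the extensions which come from common ends. For $x\in\La$ put
\[\partial_xN=\varinjlim_y\cD(E(x,y),N),\]
where $y\in\tL$ decreases through the points greater than $x$. This is a homological functor, and $\partial_x(N[1])\cong\partial_xN$ naturally. By (F1), $\partial_xE_\g$ is $K$ if $x$ is an end of $\g$ and zero otherwise. A basic morphism between two lines ending at $x$ induces an isomorphism on $\partial_x$.

\begin{defn}
Let $\EE(M,N)$ be the set of $f\in\cC^G(M,N[1])$ such that $\partial_xf=0$ for all $x\in\La$. We call $M,N$ \emph{compatible} if $\EE(M,N)=0$, and we call $M$ \emph{rigid} if $\EE(M,M)=0$. A distinguished triangle $A\to B\to C\to A[1]$ is a \emph{conflation} if its third map lies in $\EE(C,A)$. Its first two maps are then called an \emph{inflation} and a \emph{deflation}.
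\end{defn}

Inflations are the maps which are injective on every $\partial_x$, and deflations are those which are surjective. Clearly $\EE$ is a subbifunctor. For a conflation, the long exact sequence of the triangle restricts to an exact sequence
\[\cC^G(X,B)\to\cC^G(X,C)\to\EE(X,A)\to\EE(X,B)\to\EE(X,C),\]
and dually.

\begin{prop}\label{compat}
Compatibility is symmetric. An indecomposable rigid object has the form $S_W\g$ with $G_\g\not\cong\ZZ$ and $\dim W=1$. Each line of such an object thus has a \emph{sign} at each center $z$ on it, the scalar by which $\psi_z$ acts. Two objects $S_W\g$, $S_{W'}\g'$ of this form, possibly equal, are compatible if and only if both of the following hold.
\begin{enumerate}
\item Whenever a line of one crosses a line of the other, they cross at a center and have the same sign there.
\item If $\g=\g'$ is closed, then $W'\not\cong W\otimes\omega$.
\end{enumerate}
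\end{prop}

\begin{proof}
A morphism is killed by all $\partial_x$ exactly when its matrix vanishes at the pairs of lines with a common end in $\La$. So by Proposition \ref{hom}, \eqref{shift} and \eqref{PD},
\[\dim\EE(S_W\g,S_{W'}\g')=\sum_{(\alpha,\de)}\dim\Hom_{G_\alpha\cap G_\de}(W_\alpha,W'_\de\otimes\omega)+e.\]
The sum is over the orbits of crossing pairs. The term $e$ is zero unless $\g=\g'$ is closed, in which case
\[e=\dim\Hom_{G_\g}(W,W'\otimes\omega)+\dim\Hom_{G_\g}(W',W\otimes\omega).\]
The formula is symmetric, and it gives (1) and (2).

Let $S_W\g$ be indecomposable and rigid. If $G_\g$ is finite, then $\dim W=1$. If $G_\g\cong\ZZ$, the identity of $W$ makes $e\neq0$, which is impossible. If $G_\g\cong D_\infty$ and $h$ generates $G_\g^+$, then $h-h^{-1}$ anticommutes with the half-turns. So it defines a map $W\to W\otimes\omega$, which must vanish. Then $G_\g$ acts through $(\ZZ/2)^2$, and $\dim W=1$.
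\end{proof}

In $(\HH\cup\Omega)/G$, the indecomposable rigid objects are therefore simple geodesic arcs. Each end lies in $\La/G$ or at a cone point of even order, where it is tagged by a sign.

\begin{eg}
Let $G=\ZZ/n$ and $\La=S^1$. For $n$ prime, Proposition \ref{compat} gives exactly the compatibility relations of \cite{ITD}. For even $n$ the diameter through $x$ carries two rigid objects $Z_\pm(x)$. When $n=2$, $Z_+(x)$ and $Z_-(x)$ are compatible. When $n\ge4$ they are not, because the diameter crosses its own translates.

For $G=D_\infty$, the four characters on the axis give rigid objects. By Theorem \ref{KS} none of them is a summand of any $SE(a,b)$.
\end{eg}

\subsection{Laminations}

\begin{defn}
A \emph{lamination} is a maximal set of pairwise compatible, nonisomorphic, rigid indecomposable objects. It is a \emph{cluster} if its lines form a locally finite family in $\HH$.
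\end{defn}

For finite $G$, local finiteness says that only finitely many objects have length at least a given positive number. This is equivalent to the discreteness condition of \cite{ITD}.

In the finite case each point of $\La$ has a neighbor on either side in its component of $\Omega$. A line joining two neighbors has trivial stabilizer and crosses no line. So the corresponding \emph{boundary object} belongs to every lamination. There are no boundary objects in the continuous case.

\begin{prop}\label{exist}
Let $G$ be finitely generated. Every finite set of pairwise compatible rigid indecomposable objects is contained in a cluster. In the finite case every lamination is a finite cluster.
\end{prop}

\begin{proof}
The quotient $(\HH\cup\Omega)/G$ is a compact surface with finitely many cusps removed and finitely many cone points. In the finite case a compatible set gives simple arcs with disjoint interiors and with ends in a fixed finite set. Distinct geodesic arcs are essential and not isotopic in the complement of the cone points. So their number is bounded by the usual Euler characteristic count. Each line carries at most four rigid objects, and finitely many orbits of lines form a locally finite family. This settles the finite case.

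In the continuous case choose an invariant $\La_0\subset\Omega$ with at least three points and finitely many orbits. Let it meet every component of $\Omega$ and contain the ends of the given open lines. The criterion in Proposition \ref{compat} does not depend on $\La$. So we may extend the given set to a lamination for $\La_0$. Subdivide one interval between neighbors of $\La_0$ from each orbit dyadically, as in \cite{ITD}, and add $SE(x,y)$ for every dyadic subinterval $(x,y)$.

The result is compatible and locally finite. A compatible line with an end inside one of the intervals cannot cross the line joining the ends of that interval. So it has both ends in the closed interval. It must then be dyadic, since otherwise it crosses a dyadic line. Hence the set is maximal.
\end{proof}

\subsection{Approximations}

\begin{lem}\label{approx}
Let $\cT$ be a cluster. Let $\cU$ be $\cT$, or $\cT$ with one non-boundary object removed. Let $M$ be a rigid indecomposable object compatible with all but at most one object of $\cT$. Then $M$ has a left $\add\cU$-approximation, which is an inflation, and a right $\add\cU$-approximation, which is a deflation.
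\end{lem}

\begin{proof}
We treat left approximations; the other case is symmetric.

\emph{Step 1}. In the continuous case, let $x\in\Omega$ be an end of a line $\g$ of $M$. We show that $\cT$ contains objects $SE(y,x)$ with $y<x$ arbitrarily close to $x$.

Only finitely many lines of $\cT$ cross $\g$. Indeed, each of them belongs to the exceptional object or passes through the center on $\g$. Take a small interval $I\ni x$ in $\Omega$, disjoint from its translates. Let it contain neither the other end of $\g$ nor an end of a line of $\cT$ crossing $\g$. By local finiteness there is $w<x$ in $I$ such that every line of $\cT$ with an end in $[w,x)$ has both ends in $I$. Both ends are then at most $x$.

Lines of $\cT$ with both ends in $I$ have trivial stabilizer, so they cross no line of $\cT$. The open subintervals of $I$ which they span are therefore nested or disjoint. If none contains $w$, put $y=w$. Otherwise, by local finiteness, there is a largest one $(y_1,y_2)$ containing $w$, and $y_2\le x$. Put $y=y_1$ if $y_2=x$, and $y=y_2$ if not. In each case $\{y,x\}$ crosses no line of $\cT$ and none of its own translates. By maximality $SE(y,x)\in\cT$.

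\emph{Step 2}. For each end $x\in\La$ of a line of $M$, choose $U_x=SE(y,x)\in\cU$ such that $\{y,x\}$ has trivial stabilizer and receives a basic morphism from every line of $M$ ending at $x$. In the finite case take a boundary object. In the continuous case use Step 1. Only finitely many orbits of points $x$ are involved.

By Proposition \ref{hom}, each of these basic morphisms extends to a morphism $M\to U_x$ supported on its orbit. Together they are injective on $\partial_x$. They all factor through any left approximation, which is therefore an inflation.

\emph{Step 3}. In the finite case $\cU$ is finite, so approximations exist. In the continuous case, use Proposition \ref{hom}. Morphisms from $M$ to $\cU$ come from pairs of lines which are equal, cross, or have a common end $x$. There are finitely many orbits of pairs of the first two kinds. By local finiteness, all but finitely many orbits of the third kind have the form $(\g,\{y',x\})$ with $y<y'<x$, where $U_x=SE(y,x)$. The corresponding morphism $M\to SE(y',x)$ factors through $U_x$, by (F1). So finitely many morphisms generate all morphisms from $M$ to $\cU$.
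\end{proof}

\section{Cluster structure}

We now prove the two main theorems. The first says that clusters form a weak cluster structure in the sense of \cite{BIRS}, with the boundary objects as coefficients.

\begin{thm}\label{mut}
Let $\cT$ be a cluster, let $T\in\cT$ be a non-boundary object, and put $\cU=\cT\setminus\{T\}$. Up to isomorphism there is exactly one rigid indecomposable object $T^*\notin\cT$ compatible with $\cU$. The set $\cT^*=\cU\cup\{T^*\}$ is a cluster. There are conflations
\[T\to B_T^+\to T^*\to T[1],\qquad T^*\to B_T^-\to T\to T^*[1],\]
in which all four maps to and from $B_T^\pm$ are minimal $\add\cU$-approximations.
\end{thm}

For $U\in\cT$, let $b_{UT}$ be the multiplicity of $U$ in $B_T^-$ minus its multiplicity in $B_T^+$. These numbers form the \emph{exchange matrix} of $\cT$. Write $b^*$ for the exchange matrix of $\cT^*$, with $T^*$ in the place of $T$, and put $[m]_+=\max(m,0)$. The \emph{Fomin--Zelevinsky rule} says that the row and column of $T$ change sign and that
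\[b^*_{VU}=b_{VU}+[b_{VT}]_+[b_{TU}]_+-[-b_{VT}]_+[-b_{TU}]_+\qquad(U,V\ne T).\]

For distinct $T,U\in\cT$, we say there is an \emph{arrow} $T\to U$ if some morphism $T\to U$ does not factor through $\add(\cT\setminus\{T,U\})$. Endomorphism rings are local with nilpotent radical. So this is equivalent to $\cC^G(T,U)\ne\rad^2(T,U)$, the radical being that of $\add\cT$. It is also equivalent to $U$ being a summand of $B_T^+$, and to $T$ being a summand of $B_U^-$, when these are defined. Loops are allowed, as in \cite{BMV}.

\begin{thm}\label{FZ}
If $\HH/G$ has no cone point of even order greater than $2$, then no cluster has a $2$-cycle of arrows, and every mutation obeys the Fomin--Zelevinsky rule. If there is such a cone point, $G$ is finitely generated and $\La=\Omega$, then both conclusions fail.
\end{thm}

\subsection{Mutation}\label{ss:mut}

\begin{lem}\label{cone}
Let $\cU$ be a set of pairwise compatible rigid objects and let $M$ be rigid. Let $M\xrightarrow fB\xrightarrow gY\xrightarrow\epsilon M[1]$ be a conflation, with $f$ a minimal left $\add\cU$-approximation. Then $Y$ is rigid and compatible with $\cU$. Also, $B$ and $Y$ have no common nonzero summand.
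\end{lem}

\begin{proof}
For $U\in\cU$ the sequence $\cC^G(B,U)\to\cC^G(M,U)\to\EE(Y,U)\to\EE(B,U)=0$ is exact and its first map is onto. So $\EE(Y,U)=0$. By symmetry $\EE(B,Y)=0$.

Any $s:M\to Y$ has $\epsilon s\in\EE(M,M)=0$. So $s$ lifts to $B$, and hence $s=grf$ for some endomorphism $r$ of $B$. If $\theta\in\EE(Y,Y)$, then $\theta g=0$. So $\theta=s[1]\epsilon$ for such an $s$, and $\theta=(gr)[1]f[1]\epsilon=0$.

For any $\phi:B\to Y$, write $\phi f=grf$. Then $\phi=gr+r'g$ for some $r'$. Since $f$ is minimal, $g$ is radical. So every $\phi$ is radical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mut}]
Apply Lemmas \ref{approx} and \ref{cone} to $T$ and $\cU$. The approximation does not split, so its cone has an indecomposable summand $T'$ with $\EE(T',T)\ne0$. This $T'$ is rigid, compatible with $\cU$, and not in $\cT$.

Now let $T'$ be any rigid indecomposable object which is compatible with $\cU$ and not in $\cT$. Apply the same lemmas to $T'$ and $\cT$. We get a conflation $T'\xrightarrow fB\xrightarrow gY$ with $Y$ rigid and compatible with $\cT$. By maximality $Y\in\add\cT$, and $Y\ne0$ because $T'\notin\cT$.

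Since $\EE(\cU,T')=0$, every map from $\cU$ to $Y$ lifts through the radical morphism $g$. So $Y$ has no summand in $\cU$, and $Y=T^r$ with $r\ge1$. By the last part of Lemma \ref{cone}, $B\in\add\cU$. Thus $g$ is a right $\add\cU$-approximation of $T^r$. It is minimal, because $T'$ is indecomposable and is not a summand of $B$. So $g$ is a sum of $r$ copies of the minimal right approximation of $T$, and indecomposability of $T'$ forces $r=1$.

This determines $T'=T^*$ and gives the second conflation. In it $f$ is a minimal left $\add\cU$-approximation. The dual argument gives the first conflation. The only rigid indecomposable objects outside $\cU$ which are compatible with $\cU$ are $T$ and $T^*$, and these are incompatible. So $\cT^*$ is maximal. It is locally finite because only one orbit of lines has been added.
\end{proof}

\subsection{Morphisms between compatible objects}

Fix a cluster $\cT$. Its \emph{vertices} are the ends of its open lines and the points where two of its lines cross. The latter are centers, and all objects of $\cT$ have the same sign at such a vertex. We put $\psi_v=1$ for a vertex $v\in\La$. An \emph{edge} is a segment of a line between consecutive vertices. The lines cut $\HH$ into convex \emph{tiles}.

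All edges of a line $\nu$ are equivalent under $G_\nu$. For an edge $[x,y]$ of $\nu$, the group $\langle\psi_x,\psi_y\rangle$ is all of $G_\nu$ unless the edge has a center $z$ as its midpoint. In that case it has index $2$. No other line of $\cT$ then passes through $z$, so by maximality $\cT$ contains two objects on $\nu$, with opposite signs at $z$. We call them a \emph{singular pair}.

Let $T\ne U$ be objects of $\cT$. By Proposition \ref{hom} and \eqref{PD}, a morphism $T\to U$ is determined by its matrix. The space $\cC^G(T,U)$ has a basis $[\g,\de]$ indexed by the orbits of pairs of distinct lines, one of each object, with $\cD(E_\g,E_\de)\ne0$. Morphisms with such matrices also exist when $T=U$, and they are radical.

The two lines of such a pair meet at a vertex, and $\de$ is obtained from $\g$ by a counterclockwise rotation about it. Let $\theta(\g,\de)\in[0,\pi)$ be the angle of rotation, which is $0$ at a vertex in $\La$. The pair is a \emph{corner} if the rotation passes no other line of $\cT$.

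\begin{lem}\label{area}
Let $\g,\nu,\de$ be distinct lines such that the composite of basic morphisms $E_\g\to E_\nu\to E_\de$ is nonzero. Then
\[\theta(\g,\de)=\theta(\g,\nu)+\theta(\nu,\de)+A,\]
where $A=0$ if the lines have a common point or end, and otherwise $A>0$ is the area of the triangle they bound.
\end{lem}

\begin{proof}
By (F1), the ends of $\nu$ lie in the two closed arcs swept out as $\g$ turns to $\de$. If $\g$ and $\de$ share an end, then so does $\nu$. Otherwise they cross. Either $\nu$ passes through the crossing, or it cuts a triangle from one of the two sectors which are not swept. That triangle has angles $\theta(\g,\nu)$, $\theta(\nu,\de)$ and $\pi-\theta(\g,\de)$. Apply the Gauss--Bonnet formula.
\end{proof}

Call $[\g,\de]$ \emph{reducible} if it is congruent modulo $\rad^2(T,U)$ to a combination of basis elements with larger angle. By descending induction on the angle, the basis elements which are not reducible span $\cC^G(T,U)/\rad^2(T,U)$.

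To find reducible elements we use composites $[\nu,\de]\circ[\g,\nu]$ through an object of $\cT$ on $\nu$. The matrix of such a composite is a sum of terms indexed by the $G$-translates of the triples
\begin{equation}\label{triples}
(\g,\nu,h\de),\qquad h\in G_\nu.
\end{equation}

\begin{lem}\label{corner}
If $(\g,\de)$ is not a corner, then $[\g,\de]$ is reducible. So an arrow $T\to U$ can exist only if there is a corner from a line of $T$ to a line of $U$.
\end{lem}

\begin{proof}
Let $\nu$ be a line of $\cT$ passed by the rotation about the vertex $v$. Consider the terms \eqref{triples}. If $hv=v$, then $h\in\{1,\psi_v\}$ and $h\de=\de$. If $hv\ne v$ and the term is nonzero, then $\theta(\g,h\de)>\theta(\g,\de)$ by Lemma \ref{area}. The stabilizer of $(\g,\de)$ fixes $\nu$, so exactly one triple contributes to the entry $(\g,\de)$. That entry is therefore nonzero.
\end{proof}

\begin{lem}\label{tile}
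Suppose there is no cone point of even order greater than $2$. Let $e=[v,x]$ and $e'=[v,y]$ be consecutive edges of a tile $P$.
\begin{enumerate}
\item No element of $G$ fixing $v$ takes $e$ to $e'$.
\item If $e$ and $e'$ lie in one orbit, then an element preserving $P$ sends $x\mapsto v\mapsto y$, and $e$ does not carry a singular pair.
\item If $e$ and $e'$ lie in different orbits, then $P$ is a triangle.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $v$ is $\{1,\psi_v\}$ and the angle of $P$ at $v$ is less than $\pi$. This gives (1). So an element $g$ taking $e$ to $e'$ sends $x\mapsto v\mapsto y$. It preserves $P$, because it preserves orientation. If $e$ had a center $z$ as midpoint, then $g\psi_z$ would contradict (1). This gives (2).

Suppose (3) fails. Then $[x,y]$ is a diagonal of $P$ cutting off the vertex $v$. A translate $g[x,y]$ can cross it only if $gP=P$ and $gv$ is adjacent to $v$. This would put $e$ and $e'$ in one orbit. So no translate crosses it.

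The geodesic $\ell$ through $x$ and $y$ is the union of the translates of $[x,y]$ under $\langle\psi_x,\psi_y\rangle$. It is an open line or a closed line with stabilizer $D_\infty$. It crosses its translates and the lines of $\cT$ only at vertices of $\cT$. Give $\ell$ the signs of $\cT$ at those vertices, and either sign at the midpoint of $[x,y]$ if that is a center. By Proposition \ref{compat} we obtain a rigid object compatible with $\cT$ and not in $\cT$. This contradicts maximality.
\end{proof}

\begin{prop}\label{no2}
If there is no cone point of even order greater than $2$, then $\cT$ has no $2$-cycles.
\end{prop}

\begin{proof}
Let $T\neq U$, and suppose there are corners $(\g,\de)$ from $T$ to $U$ and $c$ from $U$ to $T$. By Lemma \ref{corner} it suffices to show that $[\g,\de]$ is reducible.

The lines of $T$ and $U$ lie in different orbits. Otherwise $T,U$ would be a singular pair, contrary to Lemma \ref{tile}(2). So both corners lie in triangular tiles. Let $(\g,\de)$ be the corner at $v$ of the triangle $P_1=vxy$, with $[v,x]\subset\g$ and $[v,y]\subset\de$. Translate $c$ so that its edge on $T$ is also $[v,x]$. Since rotations are counterclockwise, $c$ is either the corner of $P_1$ at $x$, or the corner at $v$ of the triangle $P_2=vy'x$ on the other side of $[v,x]$.

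In the first case the edges $[x,y]$ and $[y,v]$ both belong to $U$. By Lemma \ref{tile}(2), an element of $G$ then permutes the three sides of $P_1$ cyclically. This is impossible, since $[v,x]$ belongs to $T$.

So we are in the second case, and $[v,y']=g[v,y]$ for some $g\in G$. If $gv=y'$, then $gP_1=P_2$, so $g$ fixes $x$ and takes $[x,v]$ to $[x,y']$. This contradicts Lemma \ref{tile}(1). Hence $gv=v$. So $v$ is a center, $g=\psi_v$, and $y'$ lies on $\de$.

Let $\nu$ be the line containing $[x,y']$. It cuts the triangle $P_2$ from a sector not swept by the rotation from $\g$ to $\de$. So the composite $E_\g\to E_\nu\to E_\de$ is nonzero. Form $[\nu,\de]\circ[\g,\nu]$ through the object of $\cT$ on $\nu$. If $\nu$ carries a singular pair, add the two composites, normalized to agree on the triple $(\g,\nu,\de)$. The two characters are opposite outside $\langle\psi_x,\psi_{y'}\rangle$, so the terms \eqref{triples} with $h$ outside this group cancel. In both cases only the terms with $h\in\langle\psi_x,\psi_{y'}\rangle$ remain.

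If $hy'$ is $y'$ or $\psi_xy'$, the triple lies in the orbit of $(\g,\nu,\de)$. Otherwise $hy'$ is farther from $x$ than $y'$ is. A nonzero term then gives a triangle with the same angles along $\nu$ as $P_2$ and a longer base. It has larger area, so $\theta(\g,h\de)>\theta(\g,\de)$ by Lemma \ref{area}.

Exactly two triples contribute to the entry $(\g,\de)$, namely $(\g,\nu,\de)$ and $(\g,\psi_v\nu,\de)$. They contribute equally, by invariance under $\psi_v$. Since $2\ne0$ in $K$, the entry is nonzero. So $[\g,\de]$ is reducible.
\end{proof}

\subsection{Exchange matrices}\label{ss:mat}

The next proposition and Proposition \ref{no2} give the first half of Theorem \ref{FZ}.

\begin{prop}
If $\cT$ has no $2$-cycles, then every mutation of $\cT$ obeys the Fomin--Zelevinsky rule.
\end{prop}

\begin{proof}
The column of $T$ changes sign, because $T^*$ has the same two exchange conflations as $T$. Let $U\ne T$ be a non-boundary object and put $\cV=\cT\setminus\{T,U\}$. By duality we may assume that there is no arrow $U\to T$. Then $B_U^+$ and $B_T^-$ lie in $\add\cV$, and $B_U^-=D\oplus T^m$ with $D\in\add\cV$ and $m=b_{TU}\ge0$.

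Put $C=D\oplus(B_T^-)^m$, and complete the composite deflation $C\to D\oplus T^m\to U$ to a conflation $X\to C\to U$. Every map from $\cV$ to $U$ lifts to $C$. Every map $T^*\to U$ factors through $B_T^-\in\add\cV$, so it lifts too. Thus $C\to U$ is a right $\add(\cT^*\setminus\{U\})$-approximation. Let $U'$ be the mutation of $U$ in $\cT^*$. By Theorem \ref{mut}, $X\cong U'\oplus X_0$ with $X_0\in\add(\cT^*\setminus\{U\})$, and $C$ is the sum of the minimal right approximation and $X_0$.

The octahedral axiom gives a conflation $(T^*)^m\to X\to U^*$. Pull back $U\to B_U^+\to U^*$ along $X\to U^*$. We obtain conflations
\[U\to Z\to X,\qquad (T^*)^m\to Z\to B_U^+.\]
The second splits, because $\EE(\cV,T^*)=0$. Since $X$ is compatible with $\cT^*\setminus\{U\}$, the map $U\to Z$ is a left approximation. Its cone is $U'\oplus X_0$, so $Z$ is the sum of the minimal left approximation and the same $X_0$.

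In the split Grothendieck group, the column of $U$ in $b^*$ is therefore
\[[C]-[Z]=[D]-[B_U^+]+m[B_T^-]-m[T^*].\]
There are no $2$-cycles at $T$, so the multiplicity of $V$ in $B_T^-$ is $[b_{VT}]_+$. Hence $b^*_{TU}=-b_{TU}$ and $b^*_{VU}=b_{VU}+[b_{VT}]_+b_{TU}$, as required.
\end{proof}

\subsection{Cone points of even order}

We prove the second half of Theorem \ref{FZ}. Let $z$ have stabilizer $G_z$ of even order $n\ge4$, generated by the counterclockwise rotation $g$ through $2\pi/n$. Let $F$ be the Dirichlet region of $z$ in the orbit $Gz$. It is convex and $G_z$-invariant, and its closure contains an open interval of $\Omega$. Choose nearby points $x<y$ in that interval, in different orbits. The ideal polygon $Q$ with vertex set $G_zx\cup G_zy$ lies in the interior of $F$. So it is disjoint from its translates under $G\setminus G_z$.

Let $Z_x$ and $Z_y$ be the objects with sign $+$ on the lines from $x$ and $y$ through $z$. Put $A=SE(x,y)$ and $X=SE(y,gx)$. These four objects are rigid and compatible. By Proposition \ref{exist} they lie in a cluster $\cT$. Their lines triangulate $Q$, so no other line of $\cT$ enters $Q$. The uniqueness in Theorem \ref{mut} gives
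\[Z_x^*=SE(y,gy),\qquad Z_y^*=SE(x,gx).\]

The corners from $Z_x$ lead to $X$ and $Z_y$. The corners into $Z_x$ come from $A$ and $Z_y$. By Lemma \ref{corner}, $B^+_{Z_x}\in\add(X\oplus Z_y)$ and $B^-_{Z_x}\in\add(A\oplus Z_y)$. The pair $(\dim\partial_x,\dim\partial_y)$ is additive on conflations. It equals $(1,2)$ on $Z_x\oplus Z_x^*$, $(1,1)$ on $A$ and on $X$, and $(0,1)$ on $Z_y$. Therefore
\[B^+_{Z_x}=X\oplus Z_y,\qquad B^-_{Z_x}=A\oplus Z_y.\]
So there is a $2$-cycle between $Z_x$ and $Z_y$. Also $b_{Z_yZ_x}=0$ and $b_{AZ_x}=1$.

Now mutate at $Z_y$. The Fomin--Zelevinsky rule predicts $b^*_{AZ_x}=1$. But in the new cluster the only other object forming a corner with $Z_x$ is $SE(x,gx)$. By Lemma \ref{corner}, $b^*_{AZ_x}=0$. This completes the proof of Theorem \ref{FZ}. \qed

\section{Appendix: other groups of homeomorphisms}

The category $\cC^G(\La)$ is defined for every group $G$ of orientation preserving homeomorphisms of the circle. We use the convergence group theorem of Tukia, Gabai and Casson--Jungreis \cite{Tu,Ga,CJ}. It states that $G$ is conjugate to a Fuchsian group if every sequence of distinct elements has a subsequence converging to a constant, locally uniformly on the complement of one point.

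\begin{thm}
Let $\La\subseteq S^1$ be open, dense and $G$-invariant. Then $\cC^G(\La)$ is Hom-finite if and only if a homeomorphism of $S^1$ conjugates $G$ to a Fuchsian group and carries $\La$ into its domain of discontinuity.
\end{thm}

\begin{proof}
Sufficiency was shown at the start of the proof of Theorem \ref{KS}, with no condition on $K$. Conversely, for $\g,\de$ with ends in $\La$ we have
\[\cC^G(SE_\g,SE_\de)=\bigoplus_{g\in G}\cK(E_\g,E_{g\de}).\]
So Hom-finiteness and (F1) imply that $g\de$ crosses $\g$, or shares an end with it, for only finitely many $g$. In particular, points of $\La$ have finite stabilizers.

Take distinct $g_n\in G$, lifted to $\RR$ so that $g_n(0)\in[0,2\pi)$. By Helly's selection theorem, a subsequence converges pointwise to a nondecreasing function $f$ with $f(s+2\pi)=f(s)+2\pi$. Suppose $f(x)\not\equiv f(y)$ modulo $2\pi$ for some $x,y\in\La$. By density there are $a,b\in\La$ separating these two points. Then infinitely many $g_n\{x,y\}$ cross $\{a,b\}$, a contradiction. So $f$ is constant modulo $2\pi$ on a dense set, and it is a step function with one jump in each period. By monotonicity the convergence is locally uniform away from the jump. Thus $G$ is conjugate to a Fuchsian group.

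Fixed points of elements of infinite order are dense in the limit set. The open set $\La$ contains none of them, so it lies in the domain of discontinuity.
\end{proof}

\end{document}
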